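\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Comment on the damping of short-wavelength magnons in two-dimensional Heisenberg antiferromagnets: the $T^3$ and $T^4$ terms to all orders in $1/S$}

\medskip

Kopietz and Spremo \cite{KS} compared the linewidth of zone-boundary magnons measured by R{\o}nnow {\it et al.} \cite{Ronnow} in a spin-$\frac12$ square-lattice antiferromagnet with the golden-rule damping rate \cite{Kopietz}
\begin{equation}
\Gamma_{\rm GR}=\frac{\pi}{24}\,\frac{Z\,T^3}{J^2S^4}
\left[1+O\!\left(\frac1{2S},\frac{T}{4SJ}\right)\right].
\label{GR}
\end{equation}
Here $J$ is the exchange energy, $\hbar=k_B=1$, and $Z$ is a function of the magnon velocity that equals one for a magnon at rest. From the good agreement they concluded that vertex corrections can be omitted. For $S=\frac12$, however, the parameter $1/2S$ is not small. Later work has evaluated four-magnon scattering self-consistently over the whole Brillouin zone, again with lowest-order vertices \cite{Bayrakci}, and has found non-Lorentzian line shapes for long-wavelength magnons \cite{OS}. To my knowledge, neither of the two corrections indicated in Eq.~(\ref{GR}) has been calculated.

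This Comment removes the first correction and determines the second, both to all orders in $1/S$. Let $\rho_s$, $c$ and $E_\bk$ be the {\it exact} spin stiffness, spin-wave velocity and magnon energy at $T=0$. Put $\bv_\bk=\nabla_\bk E_\bk$ and $u=|\bv_\bk|/c$. For $T\to0$ at fixed $\bk$, the damping rate (half the inverse lifetime) is
\begin{equation}
\Gamma_\bk=\frac{\pi T^3}{24\rho_s^2}
\left[Z(u)-Y(u)\frac{T}{\rho_s}
-\frac{\pi^2T}{20c^2}\,\nabla_\bk\!\cdot\!\frac{(4+u^2)\,\bv_\bk}{(1-u^2)^{3/2}}
+O(T^2)\right].
\label{main}
\end{equation}
The universal functions $Z$ and $Y$ are given in Eqs.~(\ref{Z}) and (\ref{Y}), and $O(T^2)$ is always meant up to logarithms. Where $\bv_\bk=0$, in particular at $(\pi,0)$ and $(\frac\pi2,\frac\pi2)$, all integrals can be done:
\begin{equation}
\Gamma_\bk=\frac{\pi T^3}{24\rho_s^2}
\left[1-\left(1+\frac{3\zeta(3)}{2\pi^2}\right)\frac{T}{\pi\rho_s}
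-\frac{\pi^2}{5}\,\frac{T\,\nabla_\bk^2E_\bk}{c^2}+O(T^2)\right].
\label{zb}
\end{equation}
At this order the half width at half maximum of the peak in the dynamic structure factor differs from $\Gamma_\bk$. It is
\begin{equation}
W_\bk=\Gamma_\bk\left[1+\left(\frac18+\frac{\ln2}{4\pi}\right)\frac{T}{\rho_s}+O(T^2)\right].
\label{W}
\end{equation}
No short-distance coupling constant enters these formulas, however strongly the magnons interact on the lattice scale.

The derivation uses low-energy effective field theory and rests on two assumptions about the spectrum at $T=0$, which I do not derive from the lattice Hamiltonian. First, the ground state has N\'eel order. Second, near $\bk$ the magnon doublet is a stable particle with a smooth dispersion and $u<1$. By stable I mean that, for some $\delta>0$, every state with wave-vector near $\bk$ and energy below $E_\bk+\delta$ consists of this ``hard'' magnon and of long-wavelength (``soft'') magnons \cite{stable}. All other scattering channels are then thermally activated.

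The method is the standard one for coupling a heavy particle to Goldstone bosons \cite{CCWZ}. It underlies the Weinberg--Tomozawa theorem for pion--nucleon scattering \cite{WT}, and it has been applied to holes \cite{holes} and to static impurities \cite{SV} in antiferromagnets. What is added here is the application to the hard magnon, the observation that its unknown couplings drop out of the $T^4$ term as well, and the evaluation of that term.

To construct the effective Lagrangian, set $c=1$ and write $\rho=\rho_s$. Let $\bn$ be the slowly varying N\'eel direction, and let $\be=(\be_1+i\be_2)/\sqrt2$ be formed from an orthonormal frame perpendicular to it. The two hard magnons $\psi_\sigma$ carry spin $\sigma=\pm1$ along $\bn$. The frame is arbitrary, so the theory must be invariant under $\be\to e^{i\lambda}\be$, $\psi_\sigma\to e^{-i\sigma\lambda}\psi_\sigma$. Spin-rotation symmetry allows $\bn$ to appear only through
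\[
A_\mu=-i\be^*\!\cdot\partial_\mu\be ,\qquad X_\mu=\be\cdot\partial_\mu\bn .
\]
The first is a gauge field and the second has unit charge. A bilinear $\psi^\dagger\psi$ has charge $0$ or $\pm2$, so it cannot couple to a single factor $X_\mu$. Therefore
\begin{equation}
\mathcal L=\frac\rho2\left[(\partial_t\bn)^2-(\nabla\bn)^2\right]
+\sum_\sigma\psi_\sigma^\dagger\left[i\partial_t-\sigma A_t-E(\bk-i\nabla+\sigma\mathbf A)\right]\psi_\sigma
+\mathcal L_2+\cdots .
\label{L}
\end{equation}
The first term is the nonlinear $\sigma$ model, whose corrections have two more gradients \cite{CHN}. The term $\mathcal L_2$ consists of the two-gradient operators
\begin{equation}
\psi_\sigma^\dagger\psi_\sigma\,{\rm Re}(X_\mu^*X_\nu),\qquad
\psi_\sigma^\dagger\psi_\sigma\,{\rm Im}(X_\mu^*X_\nu),\qquad
\psi_-^\dagger\psi_+X_\mu X_\nu\ \text{and its conjugate}.
\label{L2}
\end{equation}
Their coefficients are unknown, but hermiticity makes those of the first two real. The second operator is proportional to the field strength of $A_\mu$ and absorbs the ordering ambiguity in $E(\bk-i\nabla+\sigma\mathbf A)$. With dimensional regularization, the parameters in Eq.~(\ref{L}) are the exact zero-temperature ones.

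It is convenient to use the stereographic coordinate $w=(n_x+in_y)/(1+n_z)=\phi/\sqrt{2\rho}$ and the frame
\[
\be=\frac{\big(1-w^2,\ i(1+w^2),\ -2w\big)}{\sqrt2\,(1+|w|^2)} .
\]
The Euclidean Lagrangian of the soft magnons and the gauge field become
\begin{equation}
\mathcal L_E=|\partial\phi|^2\Big(1-\frac{|\phi|^2}{\rho}+\cdots\Big),\qquad
A_\mu=\frac{j_\mu}{2\rho}\Big(1-\frac{|\phi|^2}{2\rho}+\cdots\Big),\qquad
j_\mu=-i(\phi^*\partial_\mu\phi-\phi\,\partial_\mu\phi^*).
\label{exp}
\end{equation}
The thermal average $\Delta=\langle|\phi|^2\rangle$ diverges logarithmically in the infrared. I regulate it by a weak staggered field, and it will cancel.

Power counting now identifies the diagrams that are needed. A vertex with $2m$ soft legs carries $\rho^{-m}$ on the hard line and $\rho^{1-m}$ elsewhere. Thus an on-shell self-energy diagram with $L$ loops and $r$ gradients beyond the minimum scales as
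\[
T\,(T/\rho)^L\,(T/\Lambda)^r ,
\]
where $\Lambda$ is a microscopic energy such as $JS$ or $\delta$. A diagram that touches the hard line only once is the expectation value of a Hermitian operator and gives no damping. This includes all diagrams with $L=1$. Through order $T^4$ there remain three contributions, $(L,r)=(2,0)$, $(2,1)$ and $(3,0)$ \cite{pinch}.

The contribution $(2,0)$ describes the scattering of a soft magnon with spin $s=\pm1$ from $\bp$ to $\bp'$. The hard magnon moves with constant velocity $\bv$ and feels the potential $\sigma(A_t+\bv\cdot\mathbf A)$. Apart from the normalization $(4pp')^{-1/2}$, the amplitude is
\begin{equation}
M_0=-\sigma s\,\frac{\nu+\nu'}{2\rho},\qquad
\nu=p-\bv\cdot\bp=p\,d,\qquad d=1-u\cos\theta ,
\label{M}
\end{equation}
where $\theta$ is the angle between $\bp$ and $\bv$, and likewise for primed quantities. Energy conservation requires $\nu=\nu'$. Since $\nu,\nu'>0$, a pair of soft magnons can be neither emitted nor absorbed. Let $b(x)=1/(e^x-1)$, and let $\langle\cdots\rangle_\theta$ denote the average over $\theta$ and $\theta'$. Then
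\begin{align}
2\Gamma^{(2,0)}&=\sum_s\int\!\frac{d^2p\,d^2p'}{(2\pi)^4\,4pp'}\,|M_0|^2\,
b\Big(\frac pT\Big)\Big[1+b\Big(\frac{p'}T\Big)\Big]\,2\pi\delta(\nu-\nu')
\nonumber\\
&=\frac1{4\pi\rho^2}\int_0^\infty\! d\nu\,\nu^2
\left\langle\frac{b(\nu/Td)\,[1+b(\nu/Td')]}{d\,d'}\right\rangle_\theta .
\label{LO}
\end{align}
Expanding the Bose functions in exponentials gives the first term of Eq.~(\ref{main}), with \cite{Zexp}
\begin{equation}
Z(u)=\frac6{\pi^2}\sum_{m=1}^\infty\sum_{l=0}^\infty
\left\langle\frac{d^2d'^2}{(m\,d'+l\,d)^3}\right\rangle_\theta
=1+\frac{\pi^2}{15}u^2+O(u^4).
\label{Z}
\end{equation}
With the classical stiffness $\rho=JS^2$ this recovers Eq.~(\ref{GR}), including the prefactor $\pi/24$. In Eq.~(\ref{M}), however, $\rho$ is the exact stiffness, because gauge invariance fixes the coupling to $A_\mu$.

The contribution $(2,1)$ could contain interference between $M_0$ and the operators (\ref{L2}), but each of these terms vanishes. To lowest order $X_\mu\propto\partial_\mu\phi$. The first operator gives an amplitude independent of $s$. Since $M_0$ is odd in $s$, the interference cancels in the sum over $s$. The second gives an amplitude proportional to $is\,(p_\mu p'_\nu-p_\nu p'_\mu)$, which is imaginary, whereas $M_0$ is real. The third reverses $\sigma$ and so leads to a different final state. The unknown couplings therefore first affect the damping at order $T^5$.

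What is left of $(2,1)$ is the recoil of the hard magnon, which receives the momentum $\bq=\bp-\bp'$. Its vertex contains the mean velocity
\[
\bar\bv=\int_0^1d\lambda\,\bv_{\bk+\lambda\bq}=\bv_{\bk+\bq/2}+O(q^2),
\]
and its energy gain is exactly $\bq\cdot\bar\bv$. Write Eq.~(\ref{LO}) as $\int d^2q\,R(\bq;\bv)$, where $R$ is the rate of momentum transfer $\bq$. Recoil simply replaces $\bv$ by $\bar\bv$ in $R$. To first order,
\begin{equation}
2\Gamma^{(2,1)}=\frac12\nabla_\bk\cdot\mathbf F(\bv_\bk),\qquad
\mathbf F(\bv)=\int d^2q\;\bq\,R(\bq;\bv).
\label{rec}
\end{equation}
The vector $\mathbf F$ is the drag force on the magnon and is parallel to $\bv$. To evaluate it, insert the factor $\nu(\cos\theta/d-\cos\theta'/d')$ into Eq.~(\ref{LO}). The term with two Bose functions is odd under $\theta\leftrightarrow\theta'$ and drops out. Using $\int_0^\infty x^3b\,dx=\pi^4/15$, one finds
\[
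F=\frac{\pi^3T^4}{60\rho^2}
\left[\langle d^2\cos\theta\rangle_\theta\langle d^{-1}\rangle_\theta
-\langle d^3\rangle_\theta\langle d^{-2}\cos\theta\rangle_\theta\right].
\]
The four averages are, in order, $-u$, $(1-u^2)^{-1/2}$, $1+\frac32u^2$ and $u(1-u^2)^{-3/2}$. Hence
\begin{equation}
\mathbf F=-\frac{\pi^3T^4}{120\rho^2}\,\frac{4+u^2}{(1-u^2)^{3/2}}\,\bv ,
\label{F}
\end{equation}
and Eq.~(\ref{rec}) gives the third term of Eq.~(\ref{main}).

The contribution $(3,0)$ is the thermal vertex correction, in which recoil can be neglected. Diagrams with three insertions of $A_\mu$ on the hard line vanish, because $\phi\leftrightarrow\phi^*$ is a symmetry of $\mathcal L_E$ that reverses $A_\mu$. Diagrams with two insertions sum to
\begin{equation}
\Gamma^{(2,0)}+\Gamma^{(3,0)}=\int\!\frac{d^2q}{(2\pi)^2}\,b\Big(\frac\Omega T\Big)\,
{\rm Im}\,\big[U_\mu D_{\mu\nu}(Q)U_\nu\big]_{\Omega=\bv\cdot\bq+i0} .
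\label{Sigma}
\end{equation}
Here $D_{\mu\nu}=\langle A_\mu A_\nu\rangle$ is the Matsubara function continued to $Q=(i\Omega,\bq)$, and $U=(i,\bv)$. Note that $U\cdot Q=0$. In lowest order $D=\Pi/(2\rho)^2$, where
\[
\Pi_{\mu\nu}(Q)=T\sum_{P_0}\int\!\frac{d^2p}{(2\pi)^2}\,
\frac{(2P+Q)_\mu(2P+Q)_\nu}{P^2(P+Q)^2}
\]
is the correlator of the free currents.

Equation (\ref{exp}) generates three corrections to $D$ of relative order $1/\rho$. (i) The tadpole of the quartic vertex multiplies each of the two propagators by $1+\Delta/\rho$. No mass term arises, since $\langle|\partial\phi|^2\rangle$ and the contribution of the measure vanish in dimensional regularization. (ii) Contracting one pair in $j_\mu|\phi|^2$ gives $2\Delta j_\mu$, so each of the two factors $A_\mu$ is multiplied by $1-\Delta/\rho$. This cancels (i). (iii) The quartic vertex can join two bubbles. The symmetry $\phi\leftrightarrow\phi^*$ forbids a bubble between $j_\mu$ and either $|\phi|^2$ or $|\partial\phi|^2$. Thus only the pairing
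\[
-\frac1\rho(\phi^*\partial_\mu\phi)(\phi\,\partial_\mu\phi^*)
=-\frac1{4\rho}\left[(\partial_\mu|\phi|^2)^2+j_\mu j_\mu\right]
\]
contributes, and only through its last term. That term can be attached in two ways, so
\begin{equation}
D_{\mu\nu}=\frac{\Pi_{\mu\nu}}{(2\rho)^2}+\frac{\Pi_{\mu\lambda}\Pi_{\lambda\nu}}{(2\rho)^3}+O(\rho^{-4}).
\label{D}
\end{equation}

The identity $Q\cdot(2P+Q)=(P+Q)^2-P^2$ gives $Q_\mu\Pi_{\mu\nu}=2\Delta Q_\nu$. So $Q$ is an eigenvector of $\Pi$, and its divergent eigenvalue does not enter Eq.~(\ref{Sigma}). By reflection symmetry, the other two eigenvectors are the spatial direction perpendicular to $\bq$ and the direction orthogonal to both. Call their eigenvalues $\Pi_T$ and $\Pi_L$. The Matsubara sum yields
\begin{align}
\Pi_{T,L}&=-\frac{\sqrt{Q^2}}{16}+\int\!\frac{d^2p}{(2\pi)^2}\,\frac{b(p/T)}{p}
\sum_\pm\frac{N_{T,L}}{Q^2\pm2(p_\parallel q-p\,\Omega)},
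\label{Pi}\\
N_T&=4p_\perp^2,\qquad N_L=-\frac{4(pq-\Omega p_\parallel)^2}{Q^2},\qquad Q^2=q^2-\Omega^2 ,
\nonumber
\end{align}
where $\parallel$ and $\perp$ refer to $\bq$. Both are infrared finite, so the regulator can be removed. Since $U^2=u^2-1$, the squared components of $U$ along the two eigenvectors are $v_\perp^2$ and $-(1-v_\parallel^2)$. Equations (\ref{Sigma}) and (\ref{D}) now give the second term of Eq.~(\ref{main}), with
\begin{equation}
Y(u)=\frac3\pi\int\!\frac{d^2q}{(2\pi)^2}\,b(\Omega)\,
{\rm Im}\left[(1-v_\parallel^2)\,\Pi_L^2-v_\perp^2\,\Pi_T^2\right]_{T=1,\ \Omega=\bv\cdot\bq+i0}.
\label{Y}
\end{equation}
This integral converges for $u<1$. At large $q$ the imaginary parts require a thermal magnon with $p\ge(1-u)q/2$ and are exponentially small. At small $q$ the functions $\Pi_{T,L}$ grow at most logarithmically. The pole of $b(\Omega)$ is compensated because the imaginary parts are odd in $\Omega$. This establishes Eq.~(\ref{main}).

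To obtain Eq.~(\ref{zb}) it remains to evaluate $Y(0)$. Since ${\rm Im}\,\Pi_L^2=2\,{\rm Re}\,\Pi_L\,{\rm Im}\,\Pi_L$, this number is the average of $-\Pi_L(\Omega=0,q)/T$ over the collisions counted in Eq.~(\ref{LO}). In those collisions $q=2xT\sin\beta$, where $x=p/T$ has the weight $(3/\pi^2)x^2b(1+b)$ and half the scattering angle, $\beta$, is uniform on $[0,\frac\pi2]$. The principal-value angular average of $(q^2-4p_\parallel^2)^{-1}$ equals $q^{-1}(q^2-4p^2)^{-1/2}$ for $2p<q$ and vanishes otherwise. Substituting $p=\frac q2\sin\alpha$ in Eq.~(\ref{Pi}) gives
\[
-\frac{\Pi_L(0,q)}{T}=\frac1\pi\int_0^{\pi/2}\!d\alpha\,\sin\alpha\;y\left[b(y)+\tfrac12\right],
\qquad y=x\sin\alpha\sin\beta ,
\]
where the $\frac12$ accounts for the term $q/16$. With these weights, $\sin\alpha\sin\beta$ is a Cartesian coordinate of a uniformly distributed point on an octant of the unit sphere. It is therefore uniform on $[0,1]$, and
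\[
Y(0)=\frac3{\pi^3}\int_0^\infty\!dx\,x\,b(x)[1+b(x)]\int_0^x\!dy\,y\left[b(y)+\tfrac12\right]
=\frac3{\pi^3}\int_0^\infty\!dy\,y\left(b+\tfrac12\right)(y\,b+h),
\]
with $h(y)=-\ln(1-e^{-y})$. The three integrals needed are
\[
\int_0^\infty\! y^2b\left(b+\tfrac12\right)dy=\frac{\pi^2}3-\zeta(3),\qquad
\int_0^\infty\! y\,b\,h\,dy=\frac12\int_0^\infty\! h^2dy=\zeta(3),\qquad
\frac12\int_0^\infty\! y\,h\,dy=\frac{\zeta(3)}2 .
\]
Their sum gives
\begin{equation}
Y(0)=\frac1\pi\left(1+\frac{3\zeta(3)}{2\pi^2}\right)\approx0.376 ,
\label{Y0}
\end{equation}
which is the coefficient in Eq.~(\ref{zb}).

This value can be checked against an independent calculation. Kopietz and Chakravarty \cite{KC} used Dyson--Maleev bosons to study a different observable, the local zero-frequency correlator of the uniform magnetization. They found the relative correction $KT/(2\pi\rho_s)$, with the numerical value $K\approx-2.19$. The longitudinal part of that correlator contains the same chain of two bubbles. Inserting Eq.~(\ref{Y0}) for this chain gives $K=-18\zeta(3)/\pi^2=-2.192\ldots$ \cite{check}.

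I turn to the line shape. At frequencies near $E_\bk$, the spin operator is represented by the gauge-invariant vectors $\be\,\psi_+$ and $\be^*\psi_-$, up to terms with more gradients. The rotationally invariant spin correlation function $C(t)$ is thus the hard propagator multiplied, inside the thermal average, by the overlap of the frames at its two ends,
\[
\be^*(w')\cdot\be(w)=\frac{(1+w'^*w)^2}{(1+|w|^2)(1+|w'|^2)}
=1+\frac{2\phi'^*\phi-|\phi|^2-|\phi'|^2}{2\rho}+\cdots .
\]
The ends are separated by the time $t$ and the distance $\bv t$. Zero-point fluctuations contribute a constant and a term decaying as $1/t$. For $Tt\gg1$, thermal fluctuations give the factor
\[
1-\frac1{2\pi\rho}\int_0^\infty\!dp\;b(p/T)\,\big\langle1-\cos(p\,t\,d)\big\rangle_\theta
=1-\eta\,[\ln(Tt)+{\rm const}],\qquad\eta=\frac T{2\pi\rho}.
\]
Diagrams that connect the ends to the interior of the hard line are of order $\rho^{-2}$ or smaller. They cannot grow linearly in $t$ and so do not change $\Gamma_\bk$. Indeed, a soft line that spans a time of order $t$ acts locally as a uniform spin rotation. It couples to the interior only through its gradient, which is of order $1/t$, so the time integral produces at most logarithms.

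To first order in $\eta$ we therefore have $C(t)\propto t^{-\eta}e^{-iEt-\Gamma_\bk t}$ for $t$ of order $1/\Gamma_\bk$, where $E$ includes the thermal shift of the energy. The peak is proportional to
\[
{\rm Re}\,[\Gamma_\bk-i(\omega-E)]^{\eta-1}\propto(\cos\varphi)^{1-\eta}\cos[(1-\eta)\varphi],
\qquad\tan\varphi=(\omega-E)/\Gamma_\bk .
\]
Expanding about $\varphi=\pi/4$, it falls to half its maximum at $\tan\varphi=1+(\frac\pi4+\frac12\ln2)\eta$. This is Eq.~(\ref{W}). The mechanism is the radiation of soft magnons by the probe, which O'Brien and Sushkov identified for $E_\bk\ll T$ \cite{OS}.

Finally, consider the nearest-neighbor model with $S=\frac12$. Published Monte Carlo values are $\rho_s=0.1808\,J$ and $c=1.659\,Ja$, where $a$ is the lattice spacing \cite{JW}. At points with $\bv_\bk=0$, Eqs.~(\ref{zb}) and (\ref{W}) give
\begin{equation}
\frac{W_\bk}{\Gamma_{\rm GR}}=1.91\left[1-1.09\,\frac TJ-0.72\,\frac{T\,\nabla_\bk^2E_\bk}{(Ja)^2}+O(T^2)\right],
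\label{num}
\end{equation}
where $\Gamma_{\rm GR}=(2\pi/3)T^3/J^2$ is the leading term of Eq.~(\ref{GR}). The true low-temperature law is thus $\Gamma_\bk\simeq4.00\,T^3/J^2$, almost twice the golden-rule value. The coefficient is the same at $(\pi,0)$ and at $(\frac\pi2,\frac\pi2)$, although the energies and spectral weights of these two magnons differ.

The thermal correction works against this enhancement. Without the curvature term, the ratio (\ref{num}) passes through one at $T\approx0.44\,J$, inside the range covered by the experiment \cite{Ronnow}. A two-term expansion is not quantitatively reliable at that temperature, and I have not refitted the data. The result does show that the agreement found in Ref.~\cite{KS} is no evidence for small vertex corrections, since the two omitted corrections are both large there and have opposite signs. Short-wavelength magnons are long-lived at low temperatures because spin-rotation symmetry forces their scattering amplitude (\ref{M}) to vanish with the energy of the thermal magnon, with a slope set by the stiffness.

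\medskip
\noindent
PACS numbers: 75.10.Jm, 75.30.Ds, 75.40.Gb, 75.50.Ee

\begin{thebibliography}{99}
\bibitem{Zexp}
With $N=m+l$, the summand in Eq.~(\ref{Z}) is $N^{-3}[1+(1-6lm/N^2)u^2+O(u^4)]$. Summing over $l=0,\dots,N-1$ gives $N^{-2}+u^2N^{-4}$, so that $Z=1+u^2\zeta(4)/\zeta(2)+O(u^4)$.
\bibitem{check}
In the notation of Ref.~\cite{KC}, $K=(6/\pi^2)(K_1-K_2-K_3-K_4)$. The longitudinal magnetization is proportional to $j_t(1-|\phi|^2/\rho)$. Its correlator acquires the relative tadpole correction $-2\Delta/\rho$, which is the divergent term in their Eq.~(34), and the chain correction $-Y(0)T/\rho$. Hence $K_2+K_3=\pi^3Y(0)/3=\pi^2/3+\zeta(3)/2$. The remaining constants are $K_1=\frac12\iint xy\,b(x)b(y)[1+b(x+y)]\,dx\,dy$ and $K_4=\iint x^2b(x)b(y)[b(x)-b(x+y)]\,dx\,dy$, with both variables running over $(0,\infty)$. Expanding in exponentials gives $K_1=\frac12\sum_{m,l\ge1}\min(m,l)/(ml)^2=\frac32\zeta(3)$ and $K_4=2\sum_{m\ge1}(H_m-1)/m^2=4\zeta(3)-\pi^2/3$, where $H_m$ is the harmonic number.
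\end{thebibliography}

\end{document}
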